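\documentclass[letterpaper,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Fact}{Fact}
\newtheorem{Remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\orb}{{\rm orb}}

\begin{document}

\title{Existence of Rotation Symmetric Bent-Negabent Functions with Maximum Algebraic Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a rotation symmetric Boolean function can be both bent
and negabent. For every positive multiple $n$ of $2^{13}$, we construct
such a function in $n$ variables with algebraic degree $\frac n2$, which
is the largest possible. Previous results on this question established
nonexistence in various cases, and it had been suggested that there is
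no example for any $n$. The construction settles the existence problem
first studied by Sarkar and Cusick. The proof does not use a computer.
\end{abstract}

\section{Introduction}

Bent functions, introduced by Rothaus \cite{Rothaus}, are the Boolean
functions whose Walsh-Hadamard transform has constant absolute value.
Riera and Parker \cite{RP} studied the same requirement for other
unitary transforms. The nega-Hadamard transform gives the {\it negabent}
functions, and a function with both properties is {\it bent-negabent}
\cite{PP}. Bent-negabent functions of every degree from $2$ to
$\frac n2$ exist for every even $n\ge4$ \cite{SPT}.

A Boolean function is {\it rotation symmetric} if a cyclic shift of its
variables leaves it unchanged. This class contains bent functions and
negabent functions for every even $n$. The following is known about
functions in this class having both properties.
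\begin{enumerate}
\item In \cite{SC}, Sarkar and Cusick showed that there is no rotation
symmetric bent-negabent function for $n\le8$, and no quadratic one for
any $n$.

\item In \cite{M18}, Mandal {\it et al.} excluded $n=2p^k$, where $p$ is
an odd prime. In \cite{M22}, Mandal, Maitra and St\u{a}nic\u{a} excluded
$n=4p^k$.

\item In \cite{Sun}, Sun {\it et al.} obtained further nonexistence
results (see Remark \ref{rem:range}).

\item In \cite{GWG}, Guo, Wang and Gong constructed bent-negabent
functions that are invariant under the shift by two positions. They
considered it probable that none is invariant under the shift by one
position, and recorded the question as open.

{\it Open Problem:} Does there exist a rotation symmetric bent-negabent
function?
\end{enumerate}

We answer this question affirmatively. The paper is organized as follows.
\begin{itemize}
\item In Section III, we reduce the problem to covering $\F_2^n$, in a
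shift-invariant way, by the supports of certain functions with values
in $\{0,\pm1\}$. As in \cite{Stanica,SPT}, we replace the symmetric
quadratic function by the standard one and use complete mappings. Here
the change of variables also has to commute with the shift.

\item In Section IV, we show how an arbitrary set can be enlarged to
such a support, and we construct shift-invariant partitions of binary
words into triples with sum zero.

\item In Section V, we cover all of $\F_2^{512}$ apart from an explicit
exceptional set. We remove the exception in a product of $16$ copies of
this space. This gives rotation symmetric bent-negabent functions of
degree $\frac n2$ whenever $8192$ divides $n$ (Theorem \ref{thm:main}).
\end{itemize}

\section{Preliminaries}

Let $n=2m$. A function $f:\F_2^n\to\F_2$ is {\it bent}, respectively
{\it negabent}, if
$$\sum_v(-1)^{f(v)+u\cdot v},\qquad\mbox{respectively}\qquad
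\sum_v(-1)^{f(v)+u\cdot v}(\sqrt{-1})^{\wt(v)},$$
has absolute value $2^m$ for every $u\in\F_2^n$. Here $\wt$ is the
Hamming weight. Coordinates are numbered from $0$. Put
$$\sigma_2(v)=\sum_{i<j}v_iv_j,\qquad h(v)=\sum_{i=0}^{m-1}v_iv_{m+i}.$$
We use two published results.

\begin{Fact}(\cite{PP})\label{fact:PP}
For even $n$, $f$ is negabent if and only if $f+\sigma_2$ is bent.
\end{Fact}

\begin{Fact}(\cite{Rothaus})\label{fact:deg}
A bent function in $n\ge4$ variables has degree at most $\frac n2$.
\end{Fact}

The remaining notation is as follows.
\begin{enumerate}
\item $U_m=\F_2^m$. Its elements are called {\it words}, and are written
as binary strings or as subsets of $\{0,\dots,m-1\}$.

\item $\rho(y_0,\dots,y_{m-1})=(y_1,\dots,y_{m-1},y_0)$. We write
$\orb(Y)$ for the set of all rotations of a word, or of a set of
words, $Y$.

\item If $m$ divides $m'$, we regard $U_m$ as a subspace of $U_{m'}$ by
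periodic repetition. We put $K=U_4$. Weights and dot products of words
depend on the ambient space, which is named when necessary.

\item If $m\ge2$ is a power of $2$, a word $y\in U_m$ is {\it periodic}
if $y\in U_{m/2}$, and {\it aperiodic} otherwise. An aperiodic word has
$m$ distinct rotations.

\item The {\it fold} $\bar y\in U_m$ of $y\in U_{2m}$ is the sum of its
two halves. Folding commutes with $\rho$ and has kernel $U_m$, and
$\rho^my=y+\bar y$. For $d\in U_m$, the product $y\cdot d$ in $U_{2m}$
equals the product $\bar y\cdot d$ in $U_m$.

\item A {\it triad} is a set of three nonzero vectors with sum zero.
\end{enumerate}

\section{Connections between rotation symmetric bent-negabent functions and arrays}

\subsection{Arrays and realizable sets}

Let $U$ be a finite vector space over $\F_2$, with dual $U^*$ and pairing
$x\cdot y$. Put
$$V(U)=U^*\times U,\qquad
\Delta(U)=\{(w_1,w_2,w_3)\in U^3: w_1+w_2+w_3=0\}.$$
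An {\it array} on $U$ is a function $M:\Delta(U)\to\R$. Its three
transforms are the functions on $V(U)$ given by
$$M_b(x,y)=\sum_{w\in\Delta(U):\,w_b=y}M(w)(-1)^{x\cdot w_{b+1}},
\qquad b=1,2,3,$$
with subscripts modulo $3$. Each of them determines $M$. We say that $M$
{\it realizes} $S\subseteq V(U)$ if $|M_1|$, $|M_2|$ and $|M_3|$ all equal
the indicator of $S$. This is a version, with three directions and
partial supports, of the bent squares of Agievich \cite{Agievich}.
Transforms over subsets are also used in \cite{GWG}.

The following rules are immediate from the definition.
\begin{enumerate}
\item[(R1)] If $M$ and $M'$ realize disjoint sets, then $M\pm M'$
realizes their union.
\item[(R2)] If $M$ on $U$ and $M'$ on $U'$ realize $S$ and $S'$, then
$M\otimes M'$ on $U\oplus U'$ realizes $S\times S'$.
\item[(R3)] If $U'\subseteq U$ and $M$ realizes $S\subseteq V(U')$, then
its extension by zero to $\Delta(U)$ realizes
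$\{(x,y):y\in U',\ (x|_{U'},y)\in S\}$.
\end{enumerate}
In (R3) we keep the names $M$ and $S$. For $Y\subseteq U$ and
$\epsilon\in\F_2$, put
$$L(Y)=U^*\times Y,\qquad
L^\epsilon(Y)=\{(x,y)\in L(Y):x\cdot y=\epsilon\}.$$
This notation is compatible with (R3). Let $\delta_w$ be the array equal
to $1$ at $w$ and to $0$ elsewhere. Then $|(\delta_w)_b|$ is the
indicator of $L(w_b)$.

\begin{Lemma}\label{lem:basic}
\begin{enumerate}
\item[(1)] If $\theta$ and $\theta+{\rm id}$ are permutations of $U$, then
$\sum_y\delta_{(y,\theta y,y+\theta y)}$ realizes $V(U)$. If
$\dim U\ge2$, both $V(U)$ and $L(U\setminus\{0\})$ are realizable.
\item[(2)] For a triad $\Pi=\{a,b,c\}$, put
$$R_\Pi=\delta_{(a,b,c)}+\delta_{(b,c,a)}+\delta_{(c,a,b)},\qquad
R'_\Pi=\delta_{(a,c,b)}+\delta_{(b,a,c)}+\delta_{(c,b,a)}.$$
Then $R_\Pi$ realizes $L(\Pi)$, and
$H^\epsilon_\Pi=\frac12(R_\Pi+(-1)^\epsilon R'_\Pi)$ realizes
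$L^\epsilon(\Pi)$.
\item[(3)] Let $Y$ consist of four nonzero vectors with sum zero, and let
$s_y$ $(y\in Y)$ be signs with product $-1$. Then
$\frac12\sum_{y\in Y}s_y(\delta_{(0,y,y)}+\delta_{(y,0,y)}+\delta_{(y,y,0)})$
realizes $L(0)\cup L^0(Y)$.
\end{enumerate}
\end{Lemma}

{\bf Proof}: (1) Every vector occurs once in each of the three positions.
If $\dim U\ge2$, identify $U$ with a field and let $\theta$ be
multiplication by an element outside $\F_2$. Omitting $y=0$ gives
$L(U\setminus\{0\})$.

(2) The assertion on $R_\Pi$ is clear. Each transform of
$H^\epsilon_\Pi$ at $(x,a)$ is
$\frac12(-1)^{x\cdot b}(1+(-1)^{\epsilon+x\cdot a})$, and similarly at
$b$ and $c$.

(3) Each transform is $\frac12s_y(1+(-1)^{x\cdot y})$ at $(x,y)$ for
$y\in Y$. At $(x,0)$ it is half the sum of four signs with product $-1$,
hence is $\pm1$. \hfill$\Box$

\subsection{The action of the shift}

Write $V_m=V(U_m)=U_m\times U_m$. We identify $V_m$ with $\F_2^{2m}$ by
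\begin{equation}\label{eq:coord}
v_i=x_i,\qquad v_{m+i}=x_i+y_i+1\qquad(0\le i<m).
\end{equation}
Then $h(v)=x\cdot y$, and the cyclic shift of $v$ becomes
$$T(x,y)=\big((x_1,\dots,x_{m-1},x_0+y_0+1),\ \rho y\big).$$
It maps $L(Y)$ to $L(\rho Y)$ and $L^\epsilon(Y)$ to $L^\epsilon(\rho Y)$.

For $w\in\Delta(U_m)$, let $\supp(w)$ be the union of the supports of
$w_1,w_2,w_3$. Define a linear operator $T$ on arrays by
$T\delta_w=\delta_{\rho w}$ if $0\in\supp(w)$, and
$T\delta_w=-\delta_{\rho w}$ otherwise. Thus
\begin{equation}\label{eq:power}
T^j\delta_w=(-1)^{|\{0,\dots,j-1\}\setminus\supp(w)|}\,\delta_{\rho^jw}
\qquad(0\le j\le m).
\end{equation}
If $w_b=y$ and $w_{b+1}=z$, the sign in $T\delta_w$ is
$(-1)^{(1+y_0)(1+z_0)}$. The first component of $T(x,y)$ has product
$x\cdot z+(1+y_0)z_0$ with $\rho z$. Hence
\begin{equation}\label{eq:equiv}
(TM)_b(T(x,y))=(-1)^{1+y_0}M_b(x,y).
\end{equation}
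In particular, if $M$ realizes $S$, then $TM$ realizes $TS$. We call $S$
{\it invariantly realizable} if it is realized by an array with $TM=M$.
We obtain one more rule.
\begin{enumerate}
\item[(R4)] If $M$ realizes $S$, $T^jM=M$, and $S,TS,\dots,T^{j-1}S$ are
pairwise disjoint, then their union is invariantly realized by
$\sum_{i<j}T^iM$.
\end{enumerate}

An element of $\Delta(U_m)$, or a triad in $U_m$, is {\it even} if its
support has even size. Note that
\begin{equation}\label{eq:parity}
|\supp(w)|\equiv w_1\cdot w_1+w_2\cdot w_2+w_1\cdot w_2\pmod2.
\end{equation}
For even $m$, equality (\ref{eq:power}) shows that $T^m$ fixes every array
on $U_m$ that is supported on even elements.

We pass between different lengths in two ways. First, the extension (R3)
from $U_m$ to $U_{km}$ commutes with $T$, both on arrays and on sets.
Second, we identify $U_{km}$ with $U_m^k$ by {\it interleaving}: position
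$j+ki$ is position $i$ of factor $j$, for $0\le j<k$. Then $V_{km}=V_m^k$,
and
\begin{equation}\label{eq:inter}
\begin{aligned}
T(v^{(0)},\dots,v^{(k-1)})&=(v^{(1)},\dots,v^{(k-1)},Tv^{(0)}),\\
T(M^{(0)}\otimes\cdots\otimes M^{(k-1)})
&=M^{(1)}\otimes\cdots\otimes M^{(k-1)}\otimes TM^{(0)}.
\end{aligned}
\end{equation}

\subsection{From invariant arrays to Boolean functions}

\begin{Lemma}\label{lem:circ}
If $8$ divides $n$, there is an invertible circulant matrix $\Lambda$ over
$\F_2$ such that $h(\Lambda v)+\sigma_2(v)$ is linear.
\end{Lemma}

{\bf Proof}: Identify circulant matrices with elements of
$\F_2[t]/(t^n-1)$. Transposition is the map $u(t)\mapsto u^*=u(t^{-1})$.
The bilinear forms of $h$ and $\sigma_2$ have matrices $t^m$ and $1+J$,
where $J=\sum_{i<n}t^i$. Put
$$c=1+t^m,\qquad u_1=1+c\sum_{0<i<m/2}t^i,\qquad u_2=1+t^{m/4}+t^{-m/4}.$$
Since $c^2=0$, $c^*=c$ and $ct^{-i}=ct^{m-i}$, we have
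$$u_1u_1^*=1+c\sum_{0<i<m,\ i\ne m/2}t^i,\qquad u_2u_2^*=1+ct^{m/2}.$$
Thus $\Lambda=u_1u_2$ satisfies
$\Lambda\Lambda^*=1+c\sum_{0<i<m}t^i=t^m+J$. This element is a unit
because $c^2=0$. Finally, $\Lambda^*t^m\Lambda=1+J$. \hfill$\Box$

\begin{Theorem}\label{thm:reduction}
Let $4$ divide $m$, and let $M$ realize $V_m$ with $TM=M$. Define $g$ by
$(-1)^{g(x,y)}=(-1)^{\wt(x)}M_1(x,y)$, and regard it as a function of $v$
through (\ref{eq:coord}). Then $f(v)=g(\Lambda v)$ is a rotation symmetric
bent-negabent function in $2m$ variables, and $\deg f=\deg g$.
\end{Theorem}

{\bf Proof}: Summing first over $x$ gives
\begin{align*}
\sum_{x,y}M_1(x,y)(-1)^{\alpha\cdot x+\beta\cdot y}
&=2^m\sum_{w_2=\alpha}M(w)(-1)^{\beta\cdot w_1}
=2^m(-1)^{\alpha\cdot\beta}M_2(\beta,\alpha),\\
\sum_{x,y}M_1(x,y)(-1)^{x\cdot y+\alpha\cdot x+\beta\cdot y}
&=2^m\sum_{w_3=\alpha}M(w)(-1)^{\beta\cdot w_1}=2^mM_3(\beta,\alpha).
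\end{align*}
Since $\wt(x)$ is linear modulo $2$, both $g$ and $g+h$ are bent. The map
$T$ changes $\wt(x)$ by $1+y_0$ modulo $2$, so (\ref{eq:equiv}) gives
$g\circ T=g$. By Lemma \ref{lem:circ}, $f$ is rotation symmetric, has the
degree of $g$, and both $f$ and $f+\sigma_2$ are bent. Now apply Fact
\ref{fact:PP}. \hfill$\Box$

\section{Enlargement of sets and systems of triads}

\subsection{Enlarging an arbitrary set to a realizable set}

\begin{Lemma}\label{lem:enlarge}
Let $\Psi$ realize $V(A)$, let $X\subseteq V(A)$ be arbitrary, and let $Z$
have dimension $2$. There is an array $\Gamma$ on $A^4\oplus Z$ realizing
$$\big(X\times V(A)^3\times L(0)\big)\ \cup\
\big(V(A)^4\times L(Z\setminus\{0\})\big).$$
If $A=U_m$, $T^j\Psi=\Psi$ and $T^jX=X$, then $\Gamma$ can be chosen to be
fixed by $(T^j)^{\otimes4}\otimes{\rm id}$.
\end{Lemma}

{\bf Proof}: For $v=(x,y)\in V(A)$, let $e^b_v(w)=(-1)^{x\cdot w_{b+1}}$ if
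$w_b=y$, and $e^b_v(w)=0$ otherwise. The $b$-th transform of $e^b_v$ is
$|A|$ at $v$ and zero elsewhere. Its other two transforms have absolute
value $1$ everywhere, because two components of $w$ determine the third.

Number the four copies of $A$ from $0$ to $3$, and fix signs $\gamma(v)$.
For $S\subseteq V(A)$ and distinct $i_1,i_2,i_3$, let $G_{i_1i_2i_3}(S)$ be
the array
$$|A|^{-1}\sum_{v\in S}\gamma(v)\,e^1_v\otimes e^2_v\otimes e^3_v\otimes\Psi,$$
with the factors reordered so that $e^b_v$ lies in copy $i_b$. The absolute
value of its $b$-th transform is the indicator of the condition that the
component in copy $i_b$ belongs to $S$.

Write $Z=\{0,p,q,s\}$ and $X^c=V(A)\setminus X$, and put
\begin{align*}
\Gamma={}&G_{023}(X)\otimes\delta_{(0,p,p)}
+G_{103}(X)\otimes\delta_{(q,0,q)}
+G_{120}(X)\otimes\delta_{(s,s,0)}\\
&+G_{123}(X^c)\otimes(\delta_{(q,s,p)}+\delta_{(s,p,q)})
+G_{123}(V(A))\otimes\delta_{(p,q,s)}.
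\end{align*}
Fix $b$, and sort the six terms by the $b$-th component of their element
of $\Delta(Z)$. The value $0$ occurs once, with the condition $X$ in copy
$0$. One nonzero value occurs only in the last term, with no condition.
Each of the other two nonzero values occurs twice, with the complementary
conditions $X$ and $X^c$ in copy $b$. So $\Gamma$ realizes the stated set.

For the last assertion, take $\gamma(x,y)=(-1)^{\wt(x)}$. By
(\ref{eq:equiv}), $Te^b_v=(-1)^{1+y_0}e^b_{Tv}$. Also
$\gamma(Tv)=(-1)^{1+y_0}\gamma(v)$. Hence $T^{\otimes3}$ sends
$\gamma(v)e^1_v\otimes e^2_v\otimes e^3_v$ to the same expression for $Tv$,
and $(T^j)^{\otimes4}$ fixes each array $G$ above. \hfill$\Box$

\subsection{Shift-invariant systems of triads}

Let $m\ge8$ be a power of $2$. A {\it system} in $U_m$ is a
$\rho$-invariant family of pairwise disjoint even triads of aperiodic
words. It is {\it complete} if it covers all aperiodic words. A $2$-group
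stabilizing a triad fixes one of its elements. Hence every orbit in a
system consists of $m$ triads.

The rotations of the following ten triads form a complete system
$\Sigma_8$. The last column gives the cyclic gaps between the elements of
each word, or of its complement when marked by $*$. It shows that the
thirty words are aperiodic and lie in distinct orbits, which account for
all $240$ aperiodic words.
$$\begin{array}{lll|l}
\multicolumn{3}{c|}{\mbox{triad}}&\mbox{gaps}\\\hline
\{1,2,3,4,5,6,7\}&\{0,1,4,6,7\}&\{0,2,3,5\}&8^*,\ 125^*,\ 1232\\
\{0\}&\{1,5,7\}&\{0,1,5,7\}&8,\ 224,\ 1142\\
\{0,1,2,3\}&\{0,1,4,6\}&\{2,3,4,6\}&1115,\ 1322,\ 1124\\
\{5,6\}&\{0,1,3,4\}&\{0,1,3,4,5,6\}&17,\ 1214,\ 35^*\\
\{0,1,4,5,6\}&\{0,1,2,3,7\}&\{2,3,4,5,6,7\}&143^*,\ 116^*,\ 17^*\\
\{1,3,4\}&\{5,6,7\}&\{1,3,4,5,6,7\}&152,\ 116,\ 26^*\\
\{1,6\}&\{2,3,5,6,7\}&\{1,2,3,5,7\}&35,\ 134^*,\ 224^*\\
\{1,6,7\}&\{0,1,2,5\}&\{0,2,5,6,7\}&125,\ 1133,\ 152^*\\
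\{1,2,6\}&\{0,1,3,5\}&\{0,2,3,5,6\}&143,\ 1223,\ 233^*\\
\{0,6\}&\{0,1,4\}&\{1,4,6\}&26,\ 134,\ 233
\end{array}$$
Similarly, the rotations of the two triads
$$\big\{\{0,2\},\{4,5,6,7\},\{0,2,4,5,6,7\}\big\},\qquad
\big\{\{0,1,3,4\},\{1,4,5,6\},\{0,3,5,6\}\big\}$$
form a system $\Sigma'_8$. It covers the $48$ words of $U_8$ whose fold is
nonzero and periodic.

\begin{Lemma}\label{lem:product}
\begin{enumerate}
\item[(1)] For every power of two $m\ge8$, some system in $U_m$ covers
exactly the words whose fold is nonzero and periodic.
\item[(2)] There are a complete system $\Sigma_{256}$ in $U_{256}$ and a
subspace $E$ of dimension $14$ with the following properties. The set
$E\setminus\{0\}$ is a union of triads of $\Sigma_{256}$, and its $256$
rotations are pairwise disjoint. Every element of $\Delta(E)$ is even.
Finally, $E$ contains the four words of
\begin{equation}\label{eq:Y}
Y_0=\big\{\{6,7\},\ \{5,6,7,8\},\ \{4,5,6,7,8,9\},\ \{4,6,7,9\}\big\}.
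\end{equation}
\end{enumerate}
\end{Lemma}

{\bf Proof}: Let $\Sigma$ be a system in $U_8$ covering a set $N$, and let
$k$ be a power of $2$. Define $\theta$ on $N\cup K$ as a $3$-cycle on each
triad, and as a linear map with $\theta^2+\theta+1=0$ on $K$. Then
$(y,\theta y,\theta^2y)$ is always an even element of $\Delta(U_8)$.

Under interleaving, the periodic words of $U_{8k}$ form $K^k$. The set
$(N\cup K)^k\setminus K^k$ is partitioned into {\it cells}: products whose
factors are triads of $\Sigma$ or $K$, with at least one triad. The group
$\langle\rho\rangle$ permutes the cells freely, since its unique involution
acts as $\rho^4$ on each factor. In one cell of each orbit, take the orbits
of $\theta$ acting on all factors simultaneously. These are even triads,
and their rotations form a system covering $(N\cup K)^k\setminus K^k$.

(1) Take $\Sigma=\Sigma'_8$ and $k=m/8$. Folding acts factor by factor, and
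the fold is periodic exactly when the fold of every factor is periodic.

(2) Take $\Sigma=\Sigma_8$ and $k=32$. Let $\Pi$ be the triad in the second
row of the table, and put
$$E=\{(p_0,\dots,p_6,p_6,\dots,p_0,0,\dots,0):\ p_j\in{\rm span}(\Pi)\}
\subseteq U_8^{32}.$$
Each nonzero factor occurs twice, so all elements of $\Delta(E)$ are even.
Call a subset of $\{0,\dots,13\}$ symmetric if it is invariant under
$j\mapsto13-j$. Since $\Pi$ contains the word $10000000$, the space $E$
contains every symmetric set. Hence $Y_0\subseteq E$.

Each nonzero word of $E$ lies in a cell $C_I$ having $\Pi$ in the factors of
a nonempty symmetric set $I$, and $K$ elsewhere. The words of weight one in
the triad factors of $\rho^iC_I$ occupy the positions $I-i$ modulo $256$.
This set is symmetric only for $i\equiv0$. So the cells $\rho^iC_I$ are all
distinct, and the rotations of $E\setminus\{0\}$ are disjoint. We may
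therefore choose all the $C_I$ as orbit representatives. Since $\theta$
preserves $E$, the set $E\setminus\{0\}$ is then a union of triads of the
system. \hfill$\Box$

\begin{Lemma}\label{lem:lift}
Let $\Sigma$ be a complete system in $U_m$. Choose a triad $\bar\Pi$ in each
orbit, and an even triad $\Pi\subseteq U_{2m}$ with fold $\bar\Pi$ (padding
with zeros gives one). Then some complete system in $U_{2m}$ contains all the
chosen $\Pi$. It can be chosen so that $\Pi+K$ is a union of its triads
whenever $\bar\Pi$ is orthogonal to $K$ in $U_m$.
\end{Lemma}

{\bf Proof}: Let $\Pi=\{a,b,c\}$ and $P={\rm span}(\bar\Pi)$. We first find a
linear map $\theta$ of $U_m$ such that
\begin{equation}\label{eq:theta}
\theta^2+\theta+1=0,\qquad\theta\bar a=\bar b,\qquad
\bar a\cdot\theta d=\bar b\cdot d\quad(d\in U_m).
\end{equation}
On $P$, let $\theta$ be the cycle
$\bar a\mapsto\bar b\mapsto\bar c\mapsto\bar a$. By (\ref{eq:parity}),
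$\bar a\cdot\bar b=\bar a\cdot\bar a+\bar b\cdot\bar b$. It follows that this
map is self-adjoint on $P$, and that $P$ is either nondegenerate or totally
isotropic.

In the first case write $U_m=P\oplus D$ with $D=P^\perp$. In the second case
write $U_m=P\oplus D\oplus P'$ with $P\oplus D=P^\perp$, and let $\theta$ on
$P'$ be the adjoint of $\theta|_P$ for the perfect pairing between $P$ and
$P'$. In both cases $\dim D$ is even, and we take any solution of
$\theta^2+\theta+1=0$ on $D$. This gives (\ref{eq:theta}). If $P\perp K$,
then we can take $D\supseteq K$, because $P\cap K=0$. Since $\dim K=4$, we
can also arrange $\theta K=K$.

The triads
$$\Pi_d=\{a+d,\ b+\theta d,\ c+\theta^2d\}\qquad(d\in U_m)$$
partition the words with fold in $\bar\Pi$. As $U_m$ is totally isotropic in
$U_{2m}$, the parity (\ref{eq:parity}) of $\Pi_d$ differs from that of $\Pi$
by $\bar a\cdot\theta d+\bar b\cdot d=0$. Moreover
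$\rho^m\Pi_d=\Pi_{d+\bar a}$. So the rotations of these triads, for all the
chosen $\Pi$, form a system covering the words with aperiodic fold. Lemma
\ref{lem:product}(1) completes it. If $\theta K=K$, then
$\Pi+K=\bigcup_{d\in K}\Pi_d$. \hfill$\Box$

The next lemma links two consecutive lengths.

\begin{Lemma}\label{lem:link}
Let $m\ge4$ be a power of $2$. Suppose that $u\in U_{2m}$ has aperiodic fold,
and that its support meets an even number of residue classes modulo $m$.
Then $L^0(\orb(\bar u)\cup\orb(u))$ is invariantly realizable.
\end{Lemma}

{\bf Proof}: The triad $\Pi=\{\bar u,u,\rho^mu\}$ is preserved by $\rho^m$,
and its support has an even number of elements in $\{0,\dots,m-1\}$. By
(\ref{eq:power}), $T^mH^0_\Pi=H^0_\Pi$. The triads $\rho^i\Pi$, $0\le i<m$,
are disjoint. Apply (R4). \hfill$\Box$

\section{Construction of rotation symmetric bent-negabent functions with maximum algebraic degree}

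Throughout this section, $V=V_{256}$. Sets and arrays defined on $U_m$, with
$m$ dividing $256$, are extended to $U_{256}$ by (R3).

\subsection{The choice of systems}

For $m=8,16,\dots,256$, let $c_m\in U_m$ be the word $\{0,2,3,5\}$. For
$m\le128$, define $a_m\in U_m$ by
$$\begin{array}{c|c|c|c}
m&8,\ 16&32,\ 64&128\\\hline
a_m&\{1,\dots,7\}&\{1,\dots,7,8,24\}&\{1,\dots,7,8,9,24,73\}
\end{array}$$
and put $b_m=a_m+c_m$ and $\Pi_m=\{a_m,b_m,c_m\}$. These triads have supports
of sizes $8,8,10,10,12$. The fold of $\Pi_{2m}$ is $\Pi_m$, and
$\Pi_8\in\Sigma_8$. By Lemma \ref{lem:lift}, we obtain successively complete
systems $\Sigma_m$ containing $\Pi_m$, for $m=16,32,64,128$. For $m=256$ we
use the system of Lemma \ref{lem:product}(2).

We make one further choice in passing from $16$ to $32$. By its construction,
$\Sigma_{16}$ contains a triad $\bar\Omega$ of words with periodic fold.
Folding these words twice gives zero, so $\bar\Omega\perp K$. Let
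$\Omega\subseteq U_{32}$ be obtained by padding $\bar\Omega$ with zeros, and
choose $\Sigma_{32}$ so that $\Omega+K$ is a union of triads. We record three
properties.
\begin{itemize}
\item The set $\orb(\Omega+K)$ is disjoint from $\orb(\Pi_{32})$, since the
words of $\Pi_{16}$ have aperiodic fold.
\item The $32$ rotations of $\Omega+K$ are pairwise disjoint. By folding, only
$\rho^{16}$ needs to be checked. It sends $z+K$ to $z+\bar z+K$ for
$z\in\Omega$, and $\bar z\notin K$.
\item The space ${\rm span}(\Omega)\oplus K$ is totally isotropic in $U_{32}$.
Indeed, $K$ is orthogonal to itself and to $\Omega$. Since $K$ contains the
all-one word, the words of $\Omega$ have even weight. They are then mutually
orthogonal by (\ref{eq:parity}).
\end{itemize}

\subsection{A partition of $V$ into five sets}

Define subsets of $V_4$, and hence of $V$, by
$$O=\{(x,y):x_0y_0+x_2y_2=1,\ x_1y_1+x_3y_3=0\},\qquad O'=TO.$$
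The set $O'$ is obtained by exchanging the two right-hand sides. Thus $TO'=O$,
and $Q=O\cup O'$ equals $L^1(K\setminus\{0\})$. Put
$$W=\bigcup_{i=0}^{15}L\big(\rho^{2i}(\Omega+K)\big),\qquad W'=TW,\qquad
B=V\setminus(Q\cup W\cup W').$$
The sets $B,O,O',W,W'$ partition $V$. The map $T$ preserves $B$, exchanges $O$
and $O'$, and exchanges $W$ and $W'$.

Let $\Pi_2=\{11,10,01\}\subseteq U_2$, and put $\psi=H^0_{\Pi_2}$ and
$\psi'=H^1_{\Pi_2}$. On $U_2$ we have
\begin{equation}\label{eq:small}
T\psi=\psi,\qquad T\psi'=-\psi',\qquad T\delta_{(0,0,0)}=-\delta_{(0,0,0)}.
\end{equation}

\begin{Lemma}\label{lem:B}
The set $B\setminus L^0(\Pi_2)$ is invariantly realizable. Adding $\psi$ gives
an invariant realization of $B$.
\end{Lemma}

{\bf Proof}: We partition $B\setminus L^0(\Pi_2)$ into the following
invariantly realizable sets.
\begin{enumerate}
\item[(a)] $L(0)\cup L^0(\orb(1100))$. Use Lemma \ref{lem:basic}(3) in $U_4$
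with the signs $+,+,+,-$ on $1100$, $1001$, $0011$, $0110$. They satisfy
$s_{\rho y}=(-1)^{1+y_0}s_y$, so the array is fixed by $T$.

\item[(b)] The sets of Lemma \ref{lem:link} for
$$u=a_8,\ b_8,\ c_{16},\ a_{32},\ b_{32},\ c_{64},\ a_{128},\ b_{128},\ c_{256}.$$
The numbers of residue classes met are $4,4,4,8,6,4,10,8,4$. The folds are
$$\bar u=1000,\ 0111,\ c_8,\ a_{16},\ b_{16},\ c_{32},\ a_{64},\ b_{64},\ c_{128}.$$

\item[(c)] $L^1(\orb(\Pi_m))$ for $m=8,\dots,128$. Apply (R4) to $H^1_{\Pi_m}$
with $j=m$.

\item[(d)] $L^0(\orb(\Pi))$ for the even triad
$\Pi=\{\{4,5\},\{6,7,8,9\},\{4,\dots,9\}\}$ in $U_{256}$. Its words are
rotations of the first three words in (\ref{eq:Y}), so they lie in distinct
orbits of length $256$. Apply (R4) to $H^0_\Pi$.

\item[(e)] $L(\orb(E\setminus\{0\}))\setminus L^0(\orb(Y_0))$. The four words
of $Y_0$ have sum zero and span a space $A$ of dimension $3$. By Lemma
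\ref{lem:basic}(3), $S=L(0)\cup L^0(Y_0)\subseteq V(A)$ is realizable. Identify
$E$ with $A^4\oplus Z$, where the first summand is $A$ itself and $\dim Z=2$.
Take the set of Lemma \ref{lem:enlarge} for $X=V(A)\setminus S$, and add the
disjoint realizable set $S\times L(A^3\setminus\{0\})\times L(0)$. The union is
$L(E\setminus\{0\})\setminus L^0(Y_0)$. By Lemma \ref{lem:product}(2), rule (R4)
applies with $j=256$.

\item[(f)] $L(\orb(\Pi))$ for every orbit of triads in
$\Sigma_8,\dots,\Sigma_{256}$ that lies outside the sets $\orb(\Pi_m)$,
$\orb(\Omega+K)$ and $\orb(E\setminus\{0\})$. Apply (R4) to $R_\Pi$.
\end{enumerate}
The sets (a) and (b) cover $L(K)\setminus(Q\cup L^0(\Pi_2))$. The sets (b) and
(c) cover each $L(\orb(\Pi_m))$ with $8\le m\le128$. Since $c_{256}$ is a
rotation of the fourth word in (\ref{eq:Y}), the sets (b), (d) and (e) cover
$L(\orb(E\setminus\{0\}))$. The rest of $B\setminus L^0(\Pi_2)$ is covered by
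(f). Each point is covered exactly once. \hfill$\Box$

\subsection{Sets realizable with both signs}

Let $\tau$ denote $T^2$ acting simultaneously on all factors of a product of
copies of $V$, and on the corresponding arrays. A subset of such a product is
{\it split} if it is a disjoint union of sets, each realized by an array with
$\tau M=M$ or $\tau M=-M$. It is {\it neutral} if it has one realization with
$\tau M=M$ and another with $\tau M=-M$.

Disjoint unions of neutral sets are neutral, and products of split sets are
split. The product of a neutral set and a split set is neutral, because the
sign on the neutral factor can be chosen separately for each part of the split
factor.

Let $\theta$ act on $U_{256}$ by $(y_{2i},y_{2i+1})\mapsto
(y_{2i+1},y_{2i}+y_{2i+1})$, and let $\Psi$ be the array of Lemma
\ref{lem:basic}(1). For $w=(y,\theta y,y+\theta y)$, the set $\supp(w)$ contains
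both or neither of $0$ and $1$. Hence $T^2\Psi=\Psi$.

\begin{Lemma}\label{lem:signs}
The sets $V,B,O,O'$ are split. The sets $Q$, $W$, $W'$ and
$N=V\setminus(L(K)\cup W\cup W')$ are neutral.
\end{Lemma}

{\bf Proof}: For $V$ use $\Psi$, and for $B$ use Lemma \ref{lem:B}. Under
$V_4=V_2\times V_2$, the set $O$ is the disjoint union of the sets realized by
$\psi'\otimes\psi$ and $\psi'\otimes\delta_{(0,0,0)}$. By (\ref{eq:inter}) and
(\ref{eq:small}), $T^2$ multiplies these arrays by $-1$ and $1$. So $O$ and
$O'=TO$ are split.

Each of $W,W',N$ is a disjoint union of sets
$\bigcup_{i<m/2}L(\rho^{2i}\Pi)$ with $\Pi\in\Sigma_m$. Such a set is realized
by both arrays $\sum_{i<m/2}(\pm1)^iT^{2i}R_\Pi$. Since $T^mR_\Pi=R_\Pi$ and
$m/2$ is even, it is neutral.

For $Q$ we use two partitions of $K\setminus\{0\}$ into even triads of $U_4$.
The first consists of $\{1111,1010,0101\}$, the two triads
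$$\{1000,0100,1100\},\qquad\{1001,0111,1110\},$$
and their images under $\rho^2$. The array $H^1$ of the first triad is fixed by
$T^2$. For each of the two displayed triads use $H^1+T^2H^1$. The sum realizes
$Q$ with sign $+1$.

The second partition consists of the three triads
$$\{1111,1100,0011\},\qquad\{1010,0111,1101\},\qquad\{0101,1011,1110\},$$
together with $\{0100,0010,0110\}$ and its image under $\rho^2$. Each displayed
triad has full support, and $\rho^2$ transposes two of its words. So
$T^2H^1=-H^1$ for these triads. For the remaining pair use $H^1-T^2H^1$. The sum
realizes $Q$ with sign $-1$. \hfill$\Box$

\begin{Lemma}\label{lem:five}
The set $\big(O\times V^3\times(B\cup Q)\big)\cup\big(V^4\times W\big)$ is
neutral.
\end{Lemma}

{\bf Proof}: If $v\in V=\F_2^{512}$ is fixed by $T^{16}$, then each term of
$h(v)$ is repeated $16$ times, so $h(v)=0$. Since $h=1$ on $O$, the $T$-orbit of
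each point of $O$ has length divisible by $32$. Choose one $T^{32}$-orbit in
each $T^2$-orbit of $O$, and let $X$ be their union. Then $T^{32}X=X$, and the
sets $T^{2i}X$, $0\le i<16$, partition $O$.

Apply Lemma \ref{lem:enlarge} with $A=U_{256}$, $Z={\rm span}(\Omega)$, $j=32$
and the array $\Psi$ above. Tensor the result with an array realizing $V(K)$,
and regard $Z\oplus K\subseteq U_{32}$ as a subspace of a fifth copy of
$U_{256}$. We obtain an array $M$ realizing
$$\big(X\times V^3\times L(K)\big)\cup\big(V^4\times L(\Omega+K)\big).$$
Since $Z\oplus K$ is totally isotropic in $U_{32}$, equalities (\ref{eq:power})
and (\ref{eq:parity}) show that $T^{32}$ fixes every array on $Z\oplus K$. Hence
$\tau^{16}M=M$. The images of the displayed set under $\tau^i$, $0\le i<16$, are
pairwise disjoint. The two arrays $\sum_{i<16}(\pm1)^i\tau^iM$ therefore show
that
$$\big(O\times V^3\times L(K)\big)\cup\big(V^4\times W\big)$$
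is neutral. Add the disjoint set $O\times V^3\times N$, which is neutral by Lemma
\ref{lem:signs}, and note that $L(K)\cup N=B\cup Q$. \hfill$\Box$

\subsection{The product of sixteen copies}

\begin{Lemma}\label{lem:sixteen}
In $V_{4096}=V^{16}$, the complement of $B^{16}$ is invariantly realizable.
\end{Lemma}

{\bf Proof}: A {\it pattern} is a product
$\lambda_0\times\cdots\times\lambda_{15}$ with letters
$\lambda_i\in\{B,O,O',W,W'\}$. Its {\it support} is
$\{i\in\Z_{16}:\lambda_i\ne B\}$. By (\ref{eq:inter}), $T$ shifts a pattern one
place to the left, and applies $O\leftrightarrow O'$, $W\leftrightarrow W'$ to the
letter that wraps around. Thus $\Z_{32}$ acts on patterns. Its involution $T^{16}$
applies these exchanges in every position, and $T^{32}=\tau$ on sets and arrays.

A {\it block} is a neutral union of patterns whose images under $T^i$,
$0\le i<32$, are pairwise disjoint. By (R4), it suffices to partition the
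patterns other than $B^{16}$ into orbits of blocks.

Define $C=C_1\cup C_2$, where $C_1$ and $C_2$ are the following products.
$$\begin{array}{c|ccccc}
\mbox{position}&0&4&5,6,7&8&\mbox{all others}\\\hline
C_1&O&B\cup Q&V&B\cup O&B\\
C_2&V&W&V&B\cup O&B
\end{array}$$
It is neutral by Lemmas \ref{lem:signs} and \ref{lem:five}. Put
$I_0=\{0,4,5,6,7,8\}$, and note that
\begin{equation}\label{eq:window}
I_0\cap(-I_0)=\{0,8\}\quad\mbox{in }\Z_{16}.
\end{equation}
To see that $C$ is a block, suppose that patterns $\lambda$ and $T^s\lambda$ both
lie in $C$, where $0<s<32$. Up to exchanging them, there are three cases.
\begin{itemize}
\item Both lie in $C_1$. By (\ref{eq:window}), $s\in\{8,16,24\}$. For $s=16$ the
letter in position $0$ becomes $O'$. For $s=8$ the letter in position $8$ becomes
$O'$. Neither is allowed, and $s=24$ is the inverse of $s=8$.
\item Both lie in $C_2$. The letters $W,W'$ occur only in positions $0,4,5,6,7$.
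Hence $s$ and $-s$ both lie in $\{-4,0,1,2,3\}$ modulo $16$, so $s=16$. Then
position $4$ holds $W'$, which is not allowed.
\item $\lambda$ lies in $C_1$ and $T^s\lambda$ in $C_2$. The letter $W$ in position
$4$ of $T^s\lambda$ comes from position $5$, $6$ or $7$. The letter in position $0$
of $\lambda$ then moves to position $15$, $14$ or $13$, where only $B$ is allowed.
\end{itemize}
So $C$ is a block.

Every pattern containing $W$ or $W'$ is itself a block, since it is neutral and is
moved by $T^{16}$. This covers all such patterns outside the orbit of $C$.

It remains to treat patterns in the letters $B,O,O'$. We do this separately for
each translation class of nonempty supports $I\subseteq\Z_{16}$. We use the
following observation. Suppose that a family of pairwise disjoint sets is permuted
by $T$, and that each member is a product of factors $B,O,O',Q$, with at least one
$Q$ and at least one $O$ or $O'$. Then each member is neutral and is moved by
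$T^{16}$, so it is a block.

{\it Case 1: after translation, $0\in I\subseteq I_0$.} If $8\notin I$, all patterns
with support $I$ lie in $C\cup T^{16}C$. If $I=\{0,8\}$, the four patterns with
support $I$ lie in one orbit, which meets $C$. Otherwise $I$ contains $8$ and meets
$\{4,5,6,7\}$. By (\ref{eq:window}), no translate of $I$ by a nonzero element both
contains $0$ and lies in $I_0$. Hence the orbit of $C$ covers exactly those patterns
with support $I$ whose letters in positions $0$ and $8$ agree. For the others, take
the product with $O$ in position $0$, $O'$ in position $8$, $Q$ in the remaining
positions of $I$, and $B$ elsewhere. It is a block, and its orbit covers them.

In the next two cases no translate of $I$ is as in Case 1, so the orbit of $C$
contains none of the patterns concerned. Let $G$ be the stabilizer of $I$ in
$\Z_{16}$.

{\it Case 2: $I$ consists of at least two cosets of $G$.} Fix one coset
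$I'\subset I$. Take all products with $O$ or $O'$ in each position of $I'$, with $Q$
on $I\setminus I'$, and with $B$ elsewhere. They partition the patterns with support
$I$, and are permuted by those powers of $T$ that preserve $I$. The observation
applies to the family of all their images.

{\it Case 3: $I$ is one coset of $G$.} Cosets of size $1$ or $2$ belong to Case 1, so
$I$ is a union of cosets of $\{0,4,8,12\}$. Consider the map
$(\lambda_0,\lambda_1,\lambda_2,\lambda_3)\mapsto
(\lambda_1,\lambda_2,\lambda_3,T\lambda_0)$ on $\{O,O'\}^4$. It has two orbits of
length $8$, represented by $(O,O,O,O)$ and $(O,O',O,O)$. Hence the eight images of
$O\times Q\times O\times O$ partition $Q^4$. On each coset
$\{i,i+4,i+8,i+12\}\subseteq I$, $0\le i<4$, place any one of these eight sets, and
place $B$ outside $I$. Do the same for all translates of $I$. The resulting products
partition the patterns concerned and are permuted by $T$. The observation applies
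again. \hfill$\Box$

\subsection{The main result}

\begin{Theorem}\label{thm:main}
For every positive multiple $n$ of $8192$, there is a rotation symmetric
bent-negabent function in $n$ variables with algebraic degree $\frac n2$.
\end{Theorem}

{\bf Proof}: Write $n=8192k$. By (\ref{eq:inter}), the $16$-th tensor power of the
array for $B$ in Lemma \ref{lem:B} realizes $B^{16}$ invariantly. Adding the array of
Lemma \ref{lem:sixteen} gives an invariant realization of $V_{4096}$. Its $k$-th
tensor power $M$ is an invariant realization of $V_{n/2}$. Theorem
\ref{thm:reduction} now gives a rotation symmetric bent-negabent function $f$.

By construction, $M=\psi^{\otimes16k}+M'$, where both summands are fixed by $T$. The
first realizes $S=L^0(\Pi_2)^{16k}$, and the second realizes the complement of $S$.
Hence $-\psi^{\otimes16k}+M'$ gives another rotation symmetric bent-negabent function
$f'$. The sum $f+f'$ is affinely equivalent to the indicator of $S$.

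In $V_2$, the set $L^0(\Pi_2)$ has six elements, so its indicator has degree at least
$2$. Its extension to $V_{256}$ imposes $254$ linear equations in further independent
coordinates. The indicator of the extension thus has degree at least $256$. Therefore
$$\deg(f+f')\ge256\cdot16k=\frac n2.$$
By Fact \ref{fact:deg}, at least one of $f$ and $f'$ has degree exactly $\frac n2$.
\hfill$\Box$

\begin{Remark}\label{rem:range}
We do not determine all $n$ for which such functions exist, and we do not claim that
$8192$ is minimal. By \cite{SC,M18,M22} and Theorem \ref{thm:main}, the least such $n$
lies between $16$ and $8192$. The results of \cite{Sun} are described in \cite{GWG} as
excluding ``almost all'' even $n$, and we cite them through that description. By
Theorem \ref{thm:main}, the phrase cannot hold in the sense of natural density.
\end{Remark}

\end{document}
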